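\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cR{{\mathcal R}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}

\title{Principal partitions of cones and the rank of almost cones\\ in rigidity matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cone of a $k$-fold circuit in the generic rigidity matroid $\cR_d$ is a $k$-fold circuit in $\cR_{d+1}$. Hewetson, Jackson, Nixon and Smith described its principal partition under a hypothesis on twin vertices, and asked whether this hypothesis is needed when $d=2,3$ or when the graph is rigid. We determine the principal partition of the cone in every dimension. For $d\leq 3$ no hypothesis is needed: each technicolour vertex contributes a singleton part. For $d\geq 4$ this fails even for rigid graphs, and we give a necessary and sufficient condition in terms of $\cR_d$. We also express, in terms of $\cR_d$, the $\cR_{d+1}$-rank of every graph in which some vertex has at most $\max\{2,d-2\}$ non-neighbours.
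\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\RR^d$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\RR^d$. We regard the edges as bars of fixed length, and call the framework \emph{rigid} if the bars allow it to move only by isometries. When $p$ is \emph{generic}, meaning that its coordinates are algebraically independent over $\QQ$, rigidity is governed by the \emph{rigidity matroid} $\cR_d$, whose rank function we denote by $r_d$. This is the cycle matroid when $d=1$, and it was characterised by Pollaczek-Geiringer \cite{pol} and Laman \cite{laman} when $d=2$. Jackson and Tanigawa \cite{JT} have recently proved Graver's maximality conjecture for $d=3$, so the rank formula of Clinch, Jackson and Tanigawa \cite{CJT2} is now known to hold for $\cR_3$. No characterisation is known for $d\geq 4$.

One way to pass between dimensions is to form the \emph{cone} $G*v$, in which a new vertex $v$ is joined to all of $V$. Whiteley \cite{Wcone} proved that
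\begin{equation}\label{eq:whiteley}
r_{d+1}(G*v)=r_d(G)+|V|.
\end{equation}
For $S\subseteq V$, let $G_S$ be the \emph{almost cone} obtained from $G*v$ by deleting the edges between $v$ and $S$. Hewetson, Jackson, Nixon and Smith \cite{HJNS} studied almost cones by means of $k$-fold circuits, which were introduced in \cite{JNS} as a generalisation of Lov\'asz's double circuits \cite{Lov}. A \emph{$k$-fold $\cR_d$-circuit} is a graph of rank $|E|-k$ in which every edge lies in a circuit. Its \emph{principal partition} puts two edges in the same part when deleting both of them lowers the rank. A vertex is \emph{monochromatic} if all its edges lie in one part, and \emph{technicolour} otherwise.

The cone of a $k$-fold $\cR_d$-circuit is a $k$-fold $\cR_{d+1}$-circuit, and the only difficulty in finding its principal partition is to decide when $vu$ and $vx$ lie in the same part for technicolour vertices $u,x$. Call $u,x$ \emph{twins} if $N_G(u)-x=N_G(x)-u$. The main theorem of \cite{HJNS}, Theorem 4.3 there, says that $vu$ and $vx$ lie in different parts unless $u,x$ are twins and $uw,xw$ lie in the same part for each common neighbour $w$. Its authors showed that this exception is unnecessary for $d=1$, obtained a partial result for double circuits when $d=2$, and used the flexible graph $K_{6,7}$ to show that some exception is needed for $d\geq4$. They asked whether it can be removed for $d=2,3$, or for rigid graphs.

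We answer both questions and determine the principal partition of the cone in all dimensions. We first show that $vu$ and $vx$ lie in the same part exactly when rows $u$ and $x$ of all the stress matrices of $(G,p)$ are proportional, with a common ratio (Corollary \ref{cor:stress}). Our main result is that this never happens for technicolour vertices when $d\leq3$, so the exception can be removed throughout that range (Theorem \ref{thm:main}). When $d\geq 4$ it does happen in rigid graphs, such as $K_{6,9}$ in $\cR_4$ (Example \ref{ex:rigid}). We characterise all its occurrences by a rank condition in $\cR_d$ (Theorem \ref{thm:high}). It cannot happen if $G$ is globally rigid, or is balanced in the sense of \cite{JNS} (Proposition \ref{prop:balanced}).

In \cite[Theorem 4.10]{HJNS} the minimally rigid almost cones with $|S|\leq 2$ are characterised, provided $S$ is not a pair of twins, and a rank formula is asked for. The deletion of one or two cone edges is also a tool in the work of Haslegrave, Michaeli and Nixon \cite{HMN}. We prove that, for $d\leq 3$, every graph $G$ and every $S$ with $|S|\leq2$,
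\[
r_{d+1}(G_S)=\min_{T\subseteq S}\big\{r_d(G-T)+|V\setminus T|+|E_T|\big\},
\]
where $E_T$ is the set of edges of $G$ that meet $T$ (Theorem \ref{thm:rank}). This gives a purely combinatorial formula for the $\cR_4$-rank of any $n$-vertex graph with a vertex of degree at least $n-3$ (Corollary \ref{cor:four}). For $d\geq 4$ and all $|S|\leq d-2$ we show that the nullity of $G_S$ in $\cR_{d+1}$ equals the nullity of an explicit graph in $\cR_d$ (Theorem \ref{thm:reduction}). Our results for $d=3$ use the theorem of \cite{JT}. Those for other values of $d$ do not depend on it.

Section \ref{sec:prelim} contains the background material. In Section \ref{sec:stress} we translate the problem into one about stresses and derive an identity for the gradient of the ratio of two proportional rows. Sections \ref{sec:low} and \ref{sec:high} treat the cases $d\leq 3$ and $d\geq4$. Section \ref{sec:almost} is about almost cones, and Section \ref{sec:conclusion} records what remains open.

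\section{Preliminaries}\label{sec:prelim}

\subsection{Rigidity theory}

Throughout, $G=(V,E)$ is a graph and $p:V\to\RR^d$ is generic. We write $p_a$ for $p(a)$, and $e_a$ for the standard basis vectors of $\RR^V$. A \emph{field} is a map $m:V\to\RR^d$. We view fields as $V\times d$ matrices and put $\langle m,m'\rangle=\sum_a m(a)\cdot m'(a)$. The \emph{strain} of $m$ is the vector $\sigma(m)\in\RR^E$ given by
\[
\sigma(m)_{ab}=(p_a-p_b)\cdot(m(a)-m(b)).
\]
The matrix of $\sigma$ is the \emph{rigidity matrix} $R(G,p)$, and its row matroid is $\cR_d(G)$. We write $k_d(G)=|E|-r_d(G)$ for the \emph{nullity}, so \eqref{eq:whiteley} says that $k_{d+1}(G*v)=k_d(G)$. A \emph{bridge} is an edge in no circuit of $\cR_d(G)$. The closure $\cl_d(G)$ is taken in the complete graph on $V$.

A field with zero strain is a \emph{motion}. The graphs $G$ and $\cl_d(G)$ have the same motions. A field $m$ is \emph{trivial on $X\subseteq V$} if there are a skew-symmetric matrix $Q$ and a vector $y$ with $m(a)=Qp_a+y$ for all $a\in X$. Every motion of $G$ is trivial on every clique of $\cl_d(G)$. If two cliques of $\cl_d(G)$ share at least $d$ vertices, then their union is a clique \cite[Lemma 11.1.9]{Wlong}.

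A \emph{weighting} is a vector $\omega\in\RR^E$, which we extend by zero to non-edges. Its matrix $\Omega$ is the symmetric $V\times V$ matrix with zero row sums and $\Omega_{ab}=-\omega_{ab}$ for $a\neq b$. For all $f,g\in\RR^V$ and all fields $m$ we have
\begin{equation}\label{eq:forms}
g^T\Omega f=\sum_{ab\in E}\omega_{ab}(f_a-f_b)(g_a-g_b)\qquad\text{and}\qquad \langle\Omega p,m\rangle=\omega\cdot\sigma(m).
\end{equation}
We call $(\Omega p)(a)$ the \emph{force} of $\omega$ at $a$. If all forces vanish, then $\omega$ is a \emph{stress} and $\Omega$ is a \emph{stress matrix}. The stresses form a space $W(G)$ of dimension $k_d(G)$. A vector in $\RR^E$ is a strain if and only if it is orthogonal to $W(G)$. The space $W(G)$ has a basis whose entries are rational functions of $p$ over $\QQ$.

Let $\hat p$ be the matrix with rows $\hat p_a=(1,p_a)$. The stress matrices are precisely the symmetric matrices that vanish at all non-adjacent pairs of distinct vertices and satisfy $\Omega\hat p=0$. Their projective invariance is expressed by the equivalence
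\begin{equation}\label{eq:proj}
\Omega\hat p=0\iff (D^{-1}\Omega D^{-1})(D\hat pM)=0,
\end{equation}
which holds whenever $D$ and $M$ are invertible and $D$ is diagonal.

\subsection{$k$-fold circuits}

We regard each coordinate $\omega_e$ as a linear functional on $W(G)$. It is zero exactly when $e$ is a bridge. For $T\subseteq V$, the functionals $\omega_e$ with $e\in E_T$ span a space of dimension
\[
c(T)=k_d(G)-k_d(G-T).
\]
We abbreviate $c(\{a\})$ to $c(a)$.

A graph without isolated vertices is a $k$-fold $\cR_d$-circuit if it has nullity $k$ and no bridges. Two edges $e,e'$ then lie in the same part of its principal partition if and only if $k_d(G-e-e')=k-1$, that is, if and only if the functionals $\omega_e,\omega_{e'}$ are proportional. Hence a vertex $a$ is technicolour if and only if $c(a)\geq2$. If the parts are $A_1,\dots,A_\ell$, then $G$ is \emph{balanced} when $\bigcap_i\cl_d(G-A_i)$ has rank $\ell-k$.

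\begin{lemma}[{\cite[Lemma 4.1]{HJNS}}]\label{lem:weak}
Let $G$ be a $k$-fold $\cR_d$-circuit with parts $A_1,\dots,A_\ell$. Then $G*v$ is a $k$-fold $\cR_{d+1}$-circuit, and each set
\[
A_i'=A_i\cup\{va: \text{every edge of $G$ at $a$ lies in $A_i$}\}
\]
is a part of its principal partition.
\end{lemma}

\subsection{The three-dimensional rigidity matroid}

A \emph{proper $K_{d+2}$-sequence} is a possibly empty sequence $C_1,\dots,C_j$ of edge sets of copies of $K_{d+2}$ in the complete graph on $V$, none of which is contained in the union of its predecessors. Each $C_i$ is the support of a stress, and these $j$ stresses are linearly independent. Hence
\begin{equation}\label{eq:seq}
r_d(G)\leq r_d(E\cup C_1\cup\dots\cup C_j)\leq |E\cup C_1\cup\dots\cup C_j|-j.
\end{equation}
Clinch, Jackson and Tanigawa \cite{CJT1,CJT2} proved that there is a unique maximal abstract $3$-rigidity matroid and that its rank function is the minimum of this bound over all proper $K_5$-sequences. Jackson and Tanigawa \cite{JT} proved that this matroid is $\cR_3$. Together their results give the following.

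\begin{theorem}[\cite{CJT1,CJT2,JT}]\label{thm:JT}
For every graph $G$ there is a proper $K_5$-sequence $C_1,\dots,C_j$ with $r_3(G)=|E\cup C_1\cup\dots\cup C_j|-j$.
\end{theorem}

\begin{corollary}\label{cor:K5}
When $d=3$, every stress of $\cl_3(G)$ is a sum of stresses supported on copies of $K_5$ in $\cl_3(G)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:JT} to $\cl_3(G)$. Equality holds throughout \eqref{eq:seq}, so each $C_i$ lies in $\cl_3(G)$ and the nullity of $\cl_3(G)$ is $j$. Thus the stresses of the $C_i$ form a basis of its stress space.
\end{proof}

\section{Cones and equilibrium stresses}\label{sec:stress}

\subsection{Proportional vertices}

For $a\in V$ and $h\in\RR^V$, define a functional on $W(G)$ by
\[
\varphi_a^h(\omega)=(\Omega h)_a=\sum_{w}\omega_{aw}(h_a-h_w).
\]
The linear map $h\mapsto\varphi_a^h$ has rank $c(a)$, since its image is spanned by the functionals $\omega_{aw}$. Our first lemma is the stress form of Whiteley's coning construction \cite{Wcone}; see also \cite{CW}.

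\begin{lemma}\label{lem:cone}
For all $S\subseteq V$ we have $k_{d+1}(G_S)=k_d(G)-\max_h\rank\{\varphi_s^h:s\in S\}$.
\end{lemma}

\begin{proof}
The right hand side is the same for all generic $p$, and the maximum is attained when the entries of $h$ are algebraically independent over $\QQ(p)$.

Take a generic realisation of $G_S$ in $\RR^{d+1}$ and translate $v$ to the origin. Write the position of $a\in V$ as $(y_a,y_a')\in\RR\times\RR^d$, and put $p_a=y_a'/y_a$ and $h_a=1/y_a$. Then $(p,h)$ is generic. Scaling rows and permuting columns turns $(1,y_a,y_a')$ into $(1,p_a,h_a)$, and turns the row of $v$ into $(0,0,1)$. By \eqref{eq:proj}, the stresses of $G_S$ correspond to the symmetric solutions of
\[
\begin{pmatrix}\Omega& q\\ q^T&\kappa\end{pmatrix}\begin{pmatrix}\hat p&h\\0&1\end{pmatrix}=0
\]
in which $\Omega$ vanishes at the non-edges of $G$ and $q$ vanishes on $S$. The equation holds if and only if $\Omega\hat p=0$, $q=-\Omega h$ and $\kappa=-q^Th$. So the solutions correspond to the $\omega\in W(G)$ with $\varphi_s^h(\omega)=0$ for all $s\in S$.
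\end{proof}

\begin{definition}
Distinct vertices $u,x$ are \emph{proportional} in $G$, with \emph{ratio} $\lambda\neq0$, if $c(x)\geq1$ and $\Omega e_u=\lambda\Omega e_x$ for every stress matrix $\Omega$. They form an \emph{exceptional pair} if in addition $c(x)\geq 2$.
\end{definition}

These properties are symmetric in $u,x$ and do not depend on the choice of generic $p$. The ratio is a rational function of $p$ over $\QQ$. We will need a standard fact from linear algebra.

\begin{lemma}\label{lem:linear}
Let $\alpha,\alpha'$ be linear maps between the same two spaces such that $\alpha h$ and $\alpha'h$ are linearly dependent for every $h$. If $\rank\alpha\geq2$, then $\alpha'$ is a scalar multiple of $\alpha$. If both maps have rank one, then they have the same image.
\end{lemma}

\begin{proof}
When $\alpha h\neq0$, write $\alpha'h=\lambda_h\alpha h$. If $\alpha h$ and $\alpha h'$ are independent, then $\lambda_h=\lambda_{h+h'}=\lambda_{h'}$. If $\rank\alpha\geq2$, it follows that $\lambda_h$ is constant on the complement of $\ker\alpha$, which spans the domain. For the second statement, take $h$ outside both kernels.
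\end{proof}

\begin{theorem}\label{thm:two}
Let $S\subseteq V$ with $|S|\leq2$. Then
\[
k_{d+1}(G_S)=\max_{T\subseteq S}\big\{k_d(G-T)-|S\setminus T|\big\}+\varepsilon,
\]
where $\varepsilon=1$ if $S$ is an exceptional pair and $\varepsilon=0$ otherwise.
\end{theorem}

\begin{proof}
Let $\rho$ be the maximum rank in Lemma \ref{lem:cone}, and put $\rho_0=\min_{T\subseteq S}\{c(T)+|S\setminus T|\}$. We must show that $\rho=\rho_0-\varepsilon$. Clearly $\rho\leq\rho_0\leq 2$, and $\rho=0$ implies $c(S)=0$ and hence $\rho_0=0$. So $\rho\neq\rho_0$ only when $\rho=1$ and $\rho_0=2$, and these are the values taken by an exceptional pair.

Conversely, suppose $\rho=1$ and $\rho_0=2$. Then $S=\{u,x\}$ with $c(u),c(x)\geq1$ and $c(S)\geq2$. Apply Lemma \ref{lem:linear} to $h\mapsto\varphi_u^h$ and $h\mapsto\varphi_x^h$. These maps cannot both have rank one, since $c(S)\geq2$. So they have rank at least two and $\varphi_u^h=\lambda\varphi_x^h$ for all $h$, for some $\lambda\neq0$. As stress matrices are symmetric, $S$ is exceptional.
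\end{proof}

If $c(u),c(x)\geq2$ and $S=\{u,x\}$, then the maximum in Theorem \ref{thm:two} is $k_d(G)-2$. This gives the following.

\begin{corollary}\label{cor:stress}
Let $u,x$ be technicolour vertices of a $k$-fold $\cR_d$-circuit $G$. Then $vu$ and $vx$ lie in the same part of the principal partition of $G*v$ if and only if $u,x$ are proportional in $G$.
\end{corollary}

\subsection{The ratio of a proportional pair}

\begin{lemma}\label{lem:rows}
A stress $\omega$ satisfies $\Omega e_u=\lambda\Omega e_x$ if and only if $\omega_{uw}=\lambda\omega_{xw}$ for all $w\notin\{u,x\}$.
\end{lemma}

\begin{proof}
The second condition says that $\Omega(e_u-\lambda e_x)$ is supported on $\{u,x\}$. This vector is orthogonal to the columns of $\hat p$, and $\hat p_u,\hat p_x$ are independent, so it is then zero.
\end{proof}

Thus proportional vertices become twins once all bridges are deleted, and Corollary \ref{cor:stress} contains \cite[Theorem 4.3]{HJNS}. For a proportional pair $u,x$ with ratio $\lambda$ we put
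\[
f=e_u-\lambda e_x,
\]
and we let $J$ be the gradient of $\lambda$ at $p$, so that $J$ is a field with $J(a)=\partial\lambda/\partial p_a$.

\begin{lemma}\label{lem:nonconstant}
If $u,x$ are proportional, then $\lambda\neq-1$ and $J(x)\neq0$.
\end{lemma}

\begin{proof}
Let $\psi_a$ be one plus the first coordinate of $p_a$. The realisation $p'_a=p_a/\psi_a$ is generic, and by \eqref{eq:proj} its stress matrices have entries $\psi_a\psi_b\Omega_{ab}$. Hence $\lambda(p')=\lambda(p)\psi_u/\psi_x$. So $\lambda$ is a non-constant rational function over $\QQ$, and $\lambda(p)\neq-1$.

After the bridges are deleted, transposing $u$ and $x$ is an automorphism. Hence exchanging $p_u$ and $p_x$ replaces $\lambda$ by $1/\lambda$. If $J(x)=0$ then, as $p$ is generic, $\lambda$ does not depend on $p_x$. It then does not depend on $p_u$ either, so $\lambda=1/\lambda$. This is impossible since $\lambda$ is not constant.
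\end{proof}

The next identity is our main tool. The idea of differentiating a generic stress comes from the theory of global rigidity \cite{Con,GHT,Gar}, and the case $g=0$ is the infinitesimal form of a theorem of Connelly \cite{Con}.

\begin{lemma}\label{lem:key}
Let $u,x$ be proportional in $G$.
\begin{enumerate}[label=(\alph*)]
\item For each $g\in\RR^V$ there is a field $m$ with $\sigma(m)_{ab}=(f_a-f_b)(g_a-g_b)$ for all $ab\in E$. Every such field satisfies
\[
\Omega m=-(g^T\Omega e_x)\,J\qquad\text{for every stress matrix $\Omega$.}
\]
\item $J(u)=\lambda J(x)$.
\item Let $H$ be a spanning subgraph of $G$ which has a stress that is non-zero on some edge at $x$. Then $\langle J,m\rangle=0$ for every motion $m$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:forms}, the inner product of the prescribed strain with a stress $\omega$ is $g^T\Omega f=0$, so $m$ exists.

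Use a rational basis of $W(G)$ to extend $\omega$ to a stress depending smoothly on the realisation near $p$. The equations $\Omega p=0$ and $\Omega f=0$ continue to hold there. Differentiating them in the direction of an arbitrary field $q$ gives
\[
\dot\Omega p=-\Omega q\qquad\text{and}\qquad\dot\Omega f=\langle J,q\rangle\,\Omega e_x,
\]
where $\dot\Omega$ is the matrix of a weighting $\dot\omega$ of $G$. By \eqref{eq:forms},
\[
\langle J,q\rangle\, g^T\Omega e_x=g^T\dot\Omega f=\dot\omega\cdot\sigma(m)=\langle\dot\Omega p,m\rangle=-\langle\Omega q,m\rangle=-\langle q,\Omega m\rangle.
\]
Since $q$ is arbitrary, the identity follows.

(b) Choose $\Omega$ and $g$ with $g^T\Omega e_x\neq0$. By (a), $J=\Omega m'$ for some field $m'$. Hence $f^TJ=0$.

(c) The vertices $u,x$ are proportional in $H$ with the same ratio, so we may assume $H=G$. Taking $g=0$ in (a) gives $\Omega m=0$. With $\Omega$ and $m'$ as in (b), we get $\langle J,m\rangle=\langle m',\Omega m\rangle=0$.
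\end{proof}

\subsection{Balanced and globally rigid $k$-fold circuits}

\begin{proposition}\label{prop:balanced}
Let $d\geq2$, and let $G$ be a $k$-fold $\cR_d$-circuit which is balanced or is globally rigid in $\RR^d$. Then $G$ has no exceptional pair.
\end{proposition}

\begin{proof}
Suppose that $u,x$ is an exceptional pair. Then $k\geq2$, so $|V|\geq d+3$. If $G$ is globally rigid, then some stress matrix has only the affine functions of $p$ in its kernel \cite{GHT}. But $f$ is in this kernel, is non-zero, and vanishes at $|V|-2\geq d+1$ generic points. This is a contradiction.

Now let $G$ be balanced, with parts $A_1,\dots,A_\ell$. Let $\Lambda$ be the intersection of the row spaces of the matrices $R(G-A_i,p)$, viewed as a space of fields. Let $Y$ be the space of weightings which agree on each $A_i$ with some stress, possibly depending on $i$. Then $\dim Y=\ell$ and $W(G)\subseteq Y$. If $y^TR(G,p)\in\Lambda$ then, for each $i$, $y$ differs by a stress from a weighting that vanishes on $A_i$. So $y\in Y$, and hence $\dim\Lambda\leq\ell-k$. As $G$ is balanced, the rows of the edges in $F=\bigcap_i\cl_d(G-A_i)$ span $\Lambda$.

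For each common neighbour $w$ of $u,x$, the edges $uw,xw$ lie in one part, so $y_{uw}=\lambda y_{xw}$ for all $y\in Y$. It follows that $L(u)-\lambda L(x)$ is a multiple of $p_u-p_x$ for every $L\in\Lambda$. Since $d\geq2$, the only edge at $u$ or $x$ that can belong to $F$ is $ux$. Therefore $L(u)+L(x)=0$ for all $L\in\Lambda$.

As $x$ is technicolour, Lemma \ref{lem:key}(c) applies to every $G-A_i$, and so $J\in\Lambda$. But $J(u)+J(x)=(1+\lambda)J(x)\neq0$ by Lemmas \ref{lem:nonconstant} and \ref{lem:key}(b), a contradiction.
\end{proof}

\section{Cones in dimension at most three}\label{sec:low}

In the next two lemmas $d=3$. A \emph{body} of $G$ is the vertex set of a maximal clique of $\cl_3(G)$ with at least five vertices. Distinct bodies share at most two vertices. By Corollary \ref{cor:K5}, every stress matrix of $\cl_3(G)$ can be written as
\begin{equation}\label{eq:decomp}
\Omega=\sum_Y\Omega_Y,
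\end{equation}
where $Y$ runs over the bodies and $\Omega_Y$ is a stress matrix supported on $Y\times Y$. In particular, every edge of $G$ which is not a bridge lies in a body.

\begin{lemma}\label{lem:twins}
Let $u,x$ be twins in $G$. Then every body which contains one of $u,x$ contains both. In particular, $ux\in\cl_3(G)$ if $c(x)\geq1$.
\end{lemma}

\begin{proof}
Transposing $u$ and $x$ is an automorphism of $G$, and hence of $\cl_3(G)$. If a body $X$ contained $u$ but not $x$, then $X-u+x$ would be a different body sharing at least four vertices with $X$.
\end{proof}

Suppose that $u,x$ are adjacent twins which are proportional. Let $N$ be their set of common neighbours, and put $t=p_u-p_x$. For $w\in N$, Lemma \ref{lem:key}(a) with $g=e_w$ provides a field $m^w$ such that
\begin{equation}\label{eq:mw}
\sigma(m^w)_{uw}=-1,\qquad \sigma(m^w)_{xw}=\lambda,\qquad \sigma(m^w)_e=0\ \text{ for all other } e\in E,
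\end{equation}
and every field with this strain satisfies
\begin{equation}\label{eq:mwJ}
\Omega m^w=\omega_{xw}J\qquad\text{for all }\omega\in W(G).
\end{equation}
The strain on $ux$ is zero, so after subtracting a trivial motion we may assume $m^w(u)=m^w(x)=0$. For $w'\in N$, subtracting the strain on $uw'$ from the strain on $xw'$ then gives
\begin{equation}\label{eq:axial}
t\cdot m^w(w')=\begin{cases}1+\lambda&\text{if }w'=w,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:onebody}
Let $u,x$ be adjacent twins which are proportional in $G$, and suppose that no edge $xw$ with $w\in N$ is a bridge. Then $N\cup\{u,x\}$ is contained in a body.
\end{lemma}

\begin{proof}
Since $c(x)\geq1$, the set $N$ is non-empty and some body $X$ contains $x$ and a vertex of $N$. By Lemma \ref{lem:twins}, $u\in X$, and an edge joining $u$ or $x$ to $X\setminus\{u,x\}$ lies in no other body.

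We will slide $u$ and $x$ along their common line relative to $X$ only. Let $m^\circ$ be the field equal to $t$ at $u$ and $x$, and zero elsewhere. Define a vector $s$ on the edges of $\cl_3(G)$ by taking the strain of $m^\circ$ on the edges inside $X$, and zero on all other edges. Then $s$ agrees with a strain on $X$ and vanishes on every other body. By \eqref{eq:decomp}, it is orthogonal to all stresses of $\cl_3(G)$. So $s$ is the strain of some field $m$ on $\cl_3(G)$.

The field $m$ is trivial on every body other than $X$, and $m-m^\circ$ is trivial on $X$. Let $\omega\in W(G)$, and decompose $\Omega$ as in \eqref{eq:decomp}. Each $\Omega_Y$ annihilates the fields that are trivial on $Y$, so $\Omega m=\Omega_Xm^\circ$. In rows $u$ and $x$, the matrix $\Omega_X$ agrees with $\Omega$ in the columns indexed by $X\setminus\{u,x\}$, and it is zero in the columns outside $X$. Hence, for every $w\in N$, equation \eqref{eq:mwJ} gives
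\[
\omega_{xw}\langle m,J\rangle=\langle m,\Omega m^w\rangle=\langle m^\circ,\Omega_Xm^w\rangle=-(1+\lambda)\sum_{w'\in N\cap X}\omega_{xw'}\;t\cdot m^w(w').
\]
Choose $\omega$ with $\omega_{xw}\neq0$ and apply \eqref{eq:axial}. We find that $\langle m,J\rangle=-(1+\lambda)^2$ if $w\in X$, and $\langle m,J\rangle=0$ if $w\notin X$. Since $\lambda\neq-1$ and $X$ meets $N$, it follows that $N\subseteq X$.
\end{proof}

\begin{theorem}\label{thm:none}
If $d\leq3$, then no graph has an exceptional pair.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:two}, a pair $S=\{u,x\}$ is exceptional if and only if $c(u),c(x)\geq2$ and $k_{d+1}(G_S)=k_d(G)-1$. By \eqref{eq:whiteley}, these conditions are preserved if we replace $G$ by its cone over another new vertex and replace $d$ by $d+1$. So we may assume $d=3$.

Suppose that $u,x$ is an exceptional pair in $G$. Delete all bridges, so that $u,x$ are twins, with common neighbourhood $N$. Partition $N$ into classes $N_1,\dots,N_j$ by putting $w,w'$ in the same class when the functionals $\omega_{xw},\omega_{xw'}$ are proportional. The equilibrium equation at $x$ determines $\omega_{xu}$ from the other weights at $x$. Since $c(x)\geq2$, we therefore have $j\geq2$.

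Let $G_i$ be obtained from $G$ by deleting the edges between $\{u,x\}$ and $N_i$. Its stresses are the stresses of $G$ that lie in the kernel of the single functional $\omega_{xw}$, where $w\in N_i$. Thus no edge $xw'$ with $w'\in N\setminus N_i$ is a bridge of $G_i$, and $u,x$ are proportional twins in $G_i$.

\medskip\noindent\emph{Step 1: we may assume $ux\in E$.}
Suppose $ux\notin E$. By Lemma \ref{lem:twins}, each graph $G_i+ux$ has a stress $\omega^i$ with $\omega^i_{ux}=1$. Every stress $\omega$ of $G+ux$ is the sum of a multiple of $\omega^i$ and a stress of $G$, so $\omega_{uw}=\lambda\omega_{xw}$ for $w\in N_i$. This holds for every $i$. By Lemma \ref{lem:rows}, the pair $u,x$ is exceptional in the bridgeless graph $G+ux$. We replace $G$ by this graph and redefine the $N_i$ and $G_i$ accordingly.

\medskip
Lemma \ref{lem:onebody} now applies to $G$ and to each $G_i$. For $w\in N_i$, the field $m^w$ in \eqref{eq:mw} is a motion of $G_i$, so it is trivial on $\{u,x\}\cup(N\setminus N_i)$. After subtracting a trivial motion we may assume that
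\begin{equation}\label{eq:vanish}
m^w\text{ vanishes on }\{u,x\}\cup(N\setminus N_i)\text{ whenever }w\in N_i.
\end{equation}
Put
\[
\nu=J(x),\qquad z=\frac{\lambda p_u+p_x}{1+\lambda},\qquad F_i(\omega)=\sum_{w\in N_i}\omega_{xw}(p_w-z)\quad\text{for }\omega\in W(G).
\]
Note that $z-p_u=-t/(1+\lambda)$ and $z-p_x=\lambda t/(1+\lambda)$.

\medskip\noindent\emph{Step 2: $\nu\cdot F_i(\omega)=0$ for all $i$ and all $\omega\in W(G)$.}
Fix $i$ and $\omega$. We may assume that $F=F_i(\omega)$ is non-zero. Choose $\eta\in\RR^3$ outside the span of $t$ and $F$. Define a field by
\[
m(u)=m(x)=0,\qquad m(a)=\eta\times(p_a-z)\quad\text{for }a\notin\{u,x\},
\]
and put $g_w=t\cdot m(w)/(1+\lambda)$ for $w\in N$. Since $m(w)$ is orthogonal to $p_w-z$, the strain of $m$ is $(z-p_u)\cdot m(w)=-g_w$ on $uw$ and $(z-p_x)\cdot m(w)=\lambda g_w$ on $xw$. It is zero on all other edges.

Hence $m-\sum_{w\in N}g_wm^w$ is a motion of $G$ which vanishes at $u$ and $x$. It is trivial on $N\cup\{u,x\}$, so on this set it is a rotation $a\mapsto\theta\,t\times(p_a-z)$ about the line through $p_u$ and $p_x$, for some $\theta\in\RR$. Replacing $\eta$ by $\eta-\theta t$ does not change the numbers $g_w$, and keeps $\eta$ outside the span of $t$ and $F$. So we may assume that $m=\sum_{w\in N}g_wm^w$ on $N$.

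Let $m'=\sum_{w\in N_i}g_wm^w$. By \eqref{eq:vanish}, $m'$ agrees with $m$ on $N_i$ and vanishes on $\{u,x\}\cup(N\setminus N_i)$. Therefore
\[
(\Omega m')(x)=-\sum_{w\in N_i}\omega_{xw}\;\eta\times(p_w-z)=-\eta\times F.
\]
This vector is non-zero and orthogonal to $F$. By \eqref{eq:mwJ} it is a multiple of $\nu$. Hence $\nu\cdot F=0$.

\medskip\noindent\emph{Step 3: the contradiction.}
Let $m^*$ be the field equal to $\nu$ at $u$ and $x$, and zero elsewhere. Let $s^i\in\RR^E$ agree with $\sigma(m^*)$ on the edges between $\{u,x\}$ and $N_i$, and be zero on all other edges. Then $\sigma(m^*)=\sum_is^i$. For every stress $\omega$, Step 2 gives
\[
\omega\cdot s^i=\sum_{w\in N_i}\omega_{xw}\;\nu\cdot\big(\lambda(p_u-p_w)+(p_x-p_w)\big)=-(1+\lambda)\,\nu\cdot F_i(\omega)=0.
\]
So $s^i$ is the strain of a field $q^i$. Now $q^i$ is a motion of $G_i$, and $m^*-\sum_iq^i$ is a motion of $G$. By Lemma \ref{lem:key}(c), $\langle J,m^*\rangle=0$. On the other hand, Lemmas \ref{lem:nonconstant} and \ref{lem:key}(b) give
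\[
\langle J,m^*\rangle=(J(u)+J(x))\cdot\nu=(1+\lambda)\|\nu\|^2\neq0.
\]
This contradiction completes the proof.
\end{proof}

Combining Theorem \ref{thm:none} with Lemma \ref{lem:weak} and Corollary \ref{cor:stress}, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $d\leq3$ and let $G$ be a $k$-fold $\cR_d$-circuit with principal partition $\{A_1,\dots,A_\ell\}$. Then the principal partition of $G*v$ in $\cR_{d+1}$ consists of the sets $A_1',\dots,A_\ell'$ of Lemma \ref{lem:weak}, together with one singleton $\{vu\}$ for each technicolour vertex $u$ of $G$.
\end{theorem}

\begin{remark}
For $d\leq2$ we can avoid Theorem \ref{thm:JT}. By coning we may take $d=2$. If $u,x$ is exceptional and $k_2(G)\geq3$, then we can delete an edge that is not a bridge and keep $c(x)\geq2$. Any such edge will do when $c(x)\geq3$. Otherwise we take an edge whose functional is outside the span of those at $x$. We eventually reach a double circuit with an exceptional pair. It is balanced by Makai's theorem that $\cR_2$ has the double circuit property \cite{Mak}, and this contradicts Proposition \ref{prop:balanced}.
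\end{remark}

\section{Cones in dimension at least four}\label{sec:high}

For a vertex set $A$, let $D(A)=\{\alpha\in\RR^A:\sum_a\alpha_a\hat p_a=0\}$ be its space of affine dependencies. The next lemma is a variant of the description of stresses on complete bipartite graphs due to Bolker and Roth \cite{BR}; see also \cite{Wbip}.

\begin{lemma}\label{lem:bip}
Let $H$ be obtained from the complete bipartite graph with sides $A,B$ by adding all edges inside $A_0\subseteq A$ and all edges inside $B_0\subseteq B$. Suppose that $|A_0|+|B_0|\leq d+1$ and
\[
|A|+|B|+\tbinom{|A_0|}{2}+\tbinom{|B_0|}{2}\leq\tbinom{d+2}{2}.
\]
Then every stress of $H$ vanishes on the added edges, and $W(H)=D(A)\otimes D(B)$.
\end{lemma}

\begin{proof}
Write $\Omega\hat p=0$ in blocks as $\Omega_{AA}\hat p_A+\Omega_{AB}\hat p_B=0$ and $\Omega_{BA}\hat p_A+\Omega_{BB}\hat p_B=0$. These equations imply $\hat p_A^T\Omega_{AA}\hat p_A=\hat p_B^T\Omega_{BB}\hat p_B$. This is a linear relation among the symmetric squares of all the vectors $\hat p_a$ and the symmetric products $\hat p_a\hat p_{a'}$ for the added edges $aa'$.

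The squares and products coming from $A_0\cup B_0$ are independent, because the vectors $\hat p_a$ with $a\in A_0\cup B_0$ are independent. The squares of all vectors $(1,y)$ span the space of symmetric matrices, which has dimension $\binom{d+2}2$. So the squares of the remaining generic points can be added one at a time without creating a dependence. Hence $\Omega_{AA}=0$ and $\Omega_{BB}=0$. The block equations now say exactly that $\Omega_{AB}\in D(A)\otimes D(B)$.
\end{proof}

\begin{example}\label{ex:rigid}
Let $d\geq4$ and $d+3\leq n\leq\binom{d+1}{2}-1$, and take $G=K_{d+2,n}$ with $|A|=d+2$. Then $D(A)$ is spanned by a single vector $\alpha$ with no zero entry, and $W(G)=\alpha\otimes D(B)$. So $G$ is an $(n-d-1)$-fold circuit in which any two vertices of $A$ form an exceptional pair. When $n=\binom{d+1}2-1$ we have $r_d(G)=(d+1)(n+1)=d(n+d+2)-\binom{d+1}{2}$, so $G$ is rigid. Thus Theorem \ref{thm:main} fails for rigid graphs in every dimension $d\geq4$. For $d=4$ this rigid graph is $K_{6,9}$.
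\end{example}

Complete bipartite graphs can also be used to detect exceptional pairs in arbitrary graphs. Let $T$ be a set of vertices with $1\leq|T|\leq d-2$, and let $w,w'$ be two further vertices. Take a complete bipartite graph with sides $A\supseteq T$ and $B\supseteq\{w,w'\}$, where $|A|=d+1+|T|$ and $|B|=d+2$. Let $\Gamma(T;w,w')$ be obtained from it by deleting the edges between $T$ and $\{w,w'\}$. The vertices of $T\cup\{w,w'\}$ are its \emph{terminals}. Whenever we attach this graph to another, its non-terminal vertices are new.

Let $\alpha$ span $D(B)$ and put $\beta=\alpha_{w'}/\alpha_w$. If $\phi$ is a non-zero affine function vanishing at the other $d$ points of $B$, then $\beta=-\phi(p_w)/\phi(p_{w'})$. So $\beta$ is a non-constant function of these $d$ points, and is transcendental over the field generated by the coordinates of all other vertices.

\begin{lemma}\label{lem:gadget}
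Let $d\geq4$. The weightings of $\Gamma(T;w,w')$ with zero force at every non-terminal vertex are in linear bijection with the vectors $\gamma\in\RR^T$. The weighting corresponding to $\gamma$ has the same forces as the weighting which puts $\gamma_s$ on $sw$ and $\beta\gamma_s$ on $sw'$ for each $s\in T$.
\end{lemma}

\begin{proof}
The forces of such a weighting are supported on the terminals and are orthogonal to all trivial motions. There are at most $d$ terminals, so the forces are cancelled by a unique weighting of the complete graph on the terminals. Our weightings therefore correspond to the stresses of the graph $H$ in Lemma \ref{lem:bip}, with $A_0=T$ and $B_0=\{w,w'\}$. That lemma applies because
\[
2d+4+\tbinom{|T|+1}{2}\leq 2d+4+\tbinom{d-1}{2}\leq\tbinom{d+2}{2}\qquad\text{for }d\geq4.
\]
So the stresses are $\delta\otimes\alpha$ with $\delta\in D(A)$. Since $|A\setminus T|=d+1$, restriction to $T$ is an isomorphism from $D(A)$ to $\RR^T$. Take $\gamma_s=-\delta_s\alpha_w$.
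\end{proof}

For twins $u,x$ with distinct common neighbours $w,w'$, let $G(w,w')$ be obtained from $G$ by replacing the four edges of the cycle $uwxw'$ with $\Gamma(\{u,x\};w,w')$. In other words, we glue on a copy of $K_{d+2,d+3}$ along this cycle, with $u,x$ on its larger side, and delete the edges of the cycle. Together with Lemma \ref{lem:weak}, the next theorem determines the principal partition of the cone for all $d\geq 4$.

\begin{theorem}\label{thm:high}
Let $d\geq4$ and let $u,x$ be technicolour vertices of a $k$-fold $\cR_d$-circuit $G$. Then $vu$ and $vx$ lie in the same part of the principal partition of $G*v$ if and only if $u,x$ are twins and $k_d(G(w,w'))\geq k-1$ for all distinct common neighbours $w,w'$ of $u,x$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:stress} we must decide when $u,x$ are proportional, and by Lemma \ref{lem:rows} we may assume that they are twins. Let $N$ be their common neighbourhood. By Lemma \ref{lem:gadget}, the stresses of $G(w,w')$ correspond to the stresses of $G$ annihilated by the two functionals
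\begin{equation}\label{eq:test}
\omega_{uw'}-\beta\omega_{uw}\qquad\text{and}\qquad\omega_{xw'}-\beta\omega_{xw}.
\end{equation}
So $k_d(G(w,w'))\geq k-1$ if and only if these functionals are dependent. This is the case if $u,x$ are proportional.

Conversely, suppose that the functionals \eqref{eq:test} are dependent for all pairs $w,w'$. Since $\beta$ is transcendental over the coordinates of $V$, the functionals $y\omega_{uw}+y'\omega_{uw'}$ and $y\omega_{xw}+y'\omega_{xw'}$ are dependent for all $y,y'\in\RR$. If $xw$ and $xw'$ lie in different parts, then Lemma \ref{lem:linear} gives a single $\lambda$ with $\omega_{uw}=\lambda\omega_{xw}$ and $\omega_{uw'}=\lambda\omega_{xw'}$.

As $c(x)\geq2$, and $\omega_{xu}$ is determined by the other weights at $x$, the edges from $x$ to $N$ meet at least two parts. The pairs $w,w'$ just considered therefore form a connected graph on $N$, and $\lambda$ is the same for all of them. It is non-zero because $G$ has no bridges. By Lemma \ref{lem:rows}, $u,x$ are proportional.
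\end{proof}

\section{Almost coning}\label{sec:almost}

\begin{theorem}\label{thm:rank}
Let $d\leq3$, let $G=(V,E)$ be any graph, and let $S\subseteq V$ with $|S|\leq2$. Then
\[
r_{d+1}(G_S)=\min_{T\subseteq S}\big\{r_d(G-T)+|V\setminus T|+|E_T|\big\}.
\]
In particular, $G_S$ is $\cR_{d+1}$-independent if and only if $k_d(G-T)\leq|S\setminus T|$ for all $T\subseteq S$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:none} we have $\varepsilon=0$ in Theorem \ref{thm:two}. Subtract the formula there from $|E(G_S)|=|E|+|V|-|S|$.
\end{proof}

This removes the twin hypothesis from \cite[Theorem 4.10]{HJNS} for $d\leq3$.

\begin{corollary}
Let $d\leq 3$, $|V|\geq d$ and $|S|\leq2$. Then $G_S$ is minimally $\cR_{d+1}$-rigid if and only if $G$ is $\cR_d$-rigid, $|E|=d|V|-\binom{d+1}2+|S|$, $G-S$ is $\cR_d$-independent, and every vertex of $S$ lies in an $\cR_d$-circuit of $G$.
\end{corollary}

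\begin{proof}
Necessity is \cite[Lemma 4.9]{HJNS}. Conversely, the conditions give $k_d(G)=|S|$, $k_d(G-S)=0$ and $k_d(G-s)\leq|S|-1$ for $s\in S$. So $G_S$ is independent, and it has $(d+1)(|V|+1)-\binom{d+2}2$ edges.
\end{proof}

It is well known that the analogue of Theorem \ref{thm:JT} is false in $\cR_4$, because of the flexible circuit $K_{6,6}$; see \cite{Wlong}. It does hold for the graphs covered by Theorem \ref{thm:rank}.

\begin{corollary}\label{cor:four}
Let $H$ be a graph on $n$ vertices with a vertex of degree at least $n-3$. Then $r_4(H)$ is the minimum of $|E(H)\cup C_1\cup\dots\cup C_j|-j$ over all proper $K_6$-sequences $C_1,\dots,C_j$.
\end{corollary}

\begin{proof}
The minimum is at least $r_4(H)$ by \eqref{eq:seq}. Write $H=G_S$ with $|S|\leq2$, and let $T$ attain the minimum in Theorem \ref{thm:rank}. Apply Theorem \ref{thm:JT} to $G-T$, and cone each member of the resulting $K_5$-sequence over $v$. This gives a proper $K_6$-sequence whose value for $H$ is at most $r_3(G-T)+|V\setminus T|+|E_T|=r_4(H)$.
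\end{proof}

For $d\geq4$ we can allow more missing edges. Given $S\subseteq V$ with $|S|\leq d-2$, construct a graph $\widetilde G_S$ from $G$ as follows. Add a new vertex $o$. For each $w\in V\setminus S$ such that $T_w=N_G(w)\cap S$ is non-empty, replace the edges between $w$ and $T_w$ with a copy of $\Gamma(T_w;w,o)$.

\begin{theorem}\label{thm:reduction}
Let $d\geq4$, let $G=(V,E)$ be any graph, and let $S\subseteq V$ with $|S|\leq d-2$. Then $k_{d+1}(G_S)=k_d(\widetilde G_S)$.
\end{theorem}

\begin{proof}
Let $\beta_w$ be the number $\beta$ associated with the copy of $\Gamma(T_w;w,o)$. These numbers are algebraically independent over the coordinates of $V$. For a weighting $\omega$ of $G$ and $s\in S$, put
\[
y_s=\sum_{w\in N_G(s)\setminus S}\beta_w\omega_{sw}.
\]
By Lemma \ref{lem:gadget}, the stresses of $\widetilde G_S$ correspond to those $\omega$ which become a stress when we add the edges $so$ with weights $y_s$. The vectors $p_s-p_o$ are linearly independent, so equilibrium at $o$ holds if and only if every $y_s$ is zero. Hence $k_d(\widetilde G_S)$ is the dimension of the space of $\omega\in W(G)$ with $y_s=0$ for all $s\in S$.

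The functionals $\varphi_s^h$ do not change when an affine function of $p$ is added to $h$. Since $|S|\leq d+1$, the maximum in Lemma \ref{lem:cone} may therefore be taken over those $h$ that vanish on $S$. For such $h$ we have $\varphi_s^h=-\sum_{w\in N_G(s)\setminus S}h_w\omega_{sw}$. By algebraic independence, the maximum is attained when $h_w=\beta_w$, and the theorem follows from Lemma \ref{lem:cone}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{More missing edges} The formula in Theorem \ref{thm:rank} is false for $|S|=3$ in every dimension, as the example $G=K_{d+3}$ from \cite{HJNS} shows. For $d=3$ there is a further obstruction. Let $G=K_{5,6}$ and let $S$ consist of three vertices on the smaller side. Then $k_3(G)=3$, and $G-s$ is independent for each $s\in S$, but $G_S$ contains the $\cR_4$-circuit $K_{6,6}$. We have not expressed $r_{d+1}(G_S)$ in terms of $\cR_d$ when $|S|>\max\{2,d-2\}$. The case $d=|S|=3$ is the natural next one.

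\paragraph{The structure of exceptional pairs} Theorem \ref{thm:high} recognises exceptional pairs from the rank function of $\cR_d$, and Proposition \ref{prop:balanced} shows that they occur only in $k$-fold circuits that are neither balanced nor globally rigid. We do not give a structural description of the graphs that contain them. Such a description would be of interest already for $d=4$.

\begin{thebibliography}{99}

\bibitem{BR} E. Bolker and B. Roth, When is a bipartite graph a rigid framework?, \emph{Pacific Journal of Mathematics}, 90 (1980) 27--44.

\bibitem{CJT1} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture, \emph{Discrete Analysis}, 2022:2.

\bibitem{CJT2} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization, \emph{Discrete Analysis}, 2022:3.

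\bibitem{Con} R. Connelly, Generic global rigidity, \emph{Discrete \& Computational Geometry}, 33 (2005) 549--563.

\bibitem{CW} R. Connelly and W. Whiteley, Global rigidity: the effect of coning, \emph{Discrete \& Computational Geometry}, 43 (2010) 717--735.

\bibitem{Gar} D. Garamv\"olgyi, Stress-linked pairs of vertices and the generic stress matroid, preprint, (2023) arXiv:2308.16851.

\bibitem{GHT} S. Gortler, A. Healy and D. Thurston, Characterizing generic global rigidity, \emph{American Journal of Mathematics}, 132 (2010) 897--939.

\bibitem{HMN} J. Haslegrave, P. Michaeli and A. Nixon, Rigidity of complements of bounded-degree graphs, preprint, (2026) arXiv:2609.05058.

\bibitem{HJNS} J. Hewetson, B. Jackson, A. Nixon and B. Smith, $k$-fold circuits and coning in rigidity matroids, preprint, (2025) arXiv:2508.18838.

\bibitem{JNS} B. Jackson, A. Nixon and B. Smith, The $k$-fold circuit property for matroids, preprint, (2024) arXiv:2412.14782.

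\bibitem{JT} B. Jackson and S. Tanigawa, A proof of Graver's maximality conjecture, preprint, (2026) arXiv:2612.32313.

\bibitem{laman} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{Journal of Engineering Mathematics}, 4 (1970) 331--340.

\bibitem{Lov} L. Lov\'asz, Matroid matching and some applications, \emph{Journal of Combinatorial Theory: Series B}, 28 (1980) 208--236.

\bibitem{Mak} M. Makai, Matroid matching with Dilworth truncation, \emph{Discrete Mathematics}, 308 (2008) 1394--1404.

\bibitem{pol} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, 7 (1927) 58--72.

\bibitem{Wcone} W. Whiteley, Cones, infinity and one-story buildings, \emph{Structural Topology}, 8 (1983) 53--70.

\bibitem{Wbip} W. Whiteley, Infinitesimal motions of a bipartite framework, \emph{Pacific Journal of Mathematics}, 110 (1984) 233--255.

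\bibitem{Wlong} W. Whiteley, Some matroids from discrete applied geometry, in \emph{Matroid Theory}, Contemporary Mathematics 197, American Mathematical Society, 1996, 171--311.

\end{thebibliography}
\end{document}
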